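\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bX}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\vA}{\mathcal A}
\newcommand{\vB}{\mathcal B}
\newcommand{\vE}{\mathcal E}
\newcommand{\vK}{\mathcal K}
\newcommand{\vL}{\mathcal L}
\newcommand{\vN}{\mathcal N}
\newcommand{\vO}{\mathcal O}
\newcommand{\vT}{\mathcal T}
\newcommand{\vV}{\mathcal V}
\renewcommand{\i}{\mathrm i}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prad}{p_{\rm rad}}
\newcommand{\quo}{{\rm quo}}
\DeclarePairedDelimiter\inp\langle\rangle
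\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Stationary completeness for the $3$-body problem]{A short proof of stationary completeness\\ for the long-range $3$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skibsted proved that for $3$-body Schr\"odinger operators with Derezi\'nski--Enss pair-potentials every energy outside the thresholds and the eigenvalues is stationary complete. We give a simpler proof under the same hypotheses. One convexity estimate reduces the problem to a single collision plane. There the Helmholtz equation becomes a unitary evolution in the inter-cluster distance, and the zero-energy threshold is settled by an elementary two-body lemma. Apart from standard spectral theory the proof is self-contained. In particular it does not use asymptotic completeness.
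\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sk1} Skibsted constructed the wave and scattering matrices of long-range $N$-body systems at non-threshold energies, and he conjectured that all these energies are \emph{stationary complete}. He proved the conjecture for $N=3$ in \cite{Sk3}. This paper gives a simpler proof of that theorem. We first describe the result for Coulomb systems; the general statement is Theorem \ref{thm:main}.

\subsection{Atomic $3$-body model, the result}

Let $H$ be the operator
\[
-\sum_{j=1}^3\frac1{2m_j}\Delta_{x_j}+\sum_{i<j}\frac{q_iq_j}{\abs{x_i-x_j}},\qquad x_j\in\R^n,\quad n\ge3,
\]
with the centre of mass removed. A channel $\alpha$ describes either three free particles or a bound pair and a third particle. Its threshold is denoted by $\lambda^\alpha$. For $\lambda>\lambda^\alpha$ the restricted channel wave operator $\Gamma^\pm_\alpha(\lambda)$ assigns to $\psi$ the amplitude of the spherical wave of type $\alpha$ in $(H-\lambda\mp\i0)^{-1}\psi$. The amplitudes are defined by weak limits, so it is not clear that they carry the whole flux. The theorem says that they do.

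\begin{thm}[\cite{Sk3}]\label{thm:atom}
Let $\lambda$ lie above the lowest threshold and be neither a threshold nor an eigenvalue of $H$. Then for all rapidly decaying $\psi\in L^2$
\[
\sum_{\lambda^\alpha<\lambda}\norm{\Gamma^\pm_\alpha(\lambda)\psi}^2=\inp{\psi,\delta(H-\lambda)\psi}.
\]
\end{thm}

By \cite{Sk1} this implies that the scattering matrix is unitary and strongly continuous at every such energy. Integration in $\lambda$ gives asymptotic completeness.

\subsection{Comparison with the literature, sources of the proof}

Asymptotic completeness for potentials of decay $\mu>\sqrt3-1$ is due to Enss \cite{En} for three bodies and to Derezi\'nski \cite{De} in general. It yields the above formula for almost every energy \cite{Sk1}. For a fixed energy, Isozaki \cite{Is} treated three bodies with rapidly decaying potentials, and Skibsted \cite{Sk2} treated $N$ bodies with short-range potentials. In the long-range case the only earlier proof known to us is that of \cite{Sk3}.

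That proof decomposes the Green function by a phase-space partition of unity built from the observables of Yafaev and Derezi\'nski. It controls the commutators by ten families of weak resolvent bounds, most of them taken from \cite{Sk1}. A `difficult free channel term' is left over and is treated by the scattering theory for $C^2$ potentials \cite{IS}.

We need one weak resolvent bound. We use neither Derezi\'nski's observables nor any results of one-body scattering theory, and there is no difficult free term. The proof has three ingredients.
\begin{enumerate}[1)]
\item Yafaev's convexity estimate \cite{Ya} replaces $H$ by an operator with one collision plane. Its use at a fixed energy, through approximation by localized sources, follows \cite{Sk2,Sk3}.
\item For the new operator, smooth functions of the internal Hamiltonian commute with the potential up to short-range errors. This leads to a one-body equation with an operator-valued potential, whose outgoing solutions follow a unitary evolution in the radius (Lemma \ref{lem:radial}). The method is that of J\"ager \cite{Ja} and Sait\=o \cite{Sa}, here with an operator as the wave number.
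\item Along this evolution the internal energy converges. The component with limiting energy zero solves a time-dependent two-body Schr\"odinger equation, and it converges to a bound state (Lemma \ref{lem:zero}). The mechanism, that a pair of small energy spreads slowly, is Enss' \cite{En}. For asymptotic energies see \cite{De,DG}.
\end{enumerate}
The main new point is the passage from 2) to 3). It isolates the threshold component as a single vector in a Hilbert space, so that no cut-off in phase space is needed. From \cite{Sk1,Sk2,Sk3} we take only definitions as input. We make no claim for $N\ge4$.

\section{Preliminaries}

\subsection{$3$-body Hamiltonians, assumptions and notation}

Let $\bX$ be a Euclidean space with a finite family of distinct subspaces $\bX_a$, $a\in\vA$, including $\bX_{a_{\min}}=\bX$ and $\bX_{a_{\max}}=\{0\}$. Write $b\le a$ if $\bX_b\supseteq\bX_a$, and put $\vA_1=\vA\setminus\{a_{\max}\}$, $\vA_2=\vA_1\setminus\{a_{\min}\}$. The $3$-body condition is
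\begin{equation}\label{eq:3body}
\vA_2\ne\emptyset,\qquad \bX_a\cap\bX_b=\{0\}\quad\text{for distinct }a,b\in\vA_2.
\end{equation}
With $\bX^a=\bX_a^\perp$ we decompose $x=x^a+x_a$ and $p=-\i\nabla=p^a+p_a$. Let $d_a=\dim\bX_a$, let $\bS_a$ be the unit sphere of $\bX_a$, and let $\hat x=x/\abs x$, $\prad=\hat x\cdot p$. By \eqref{eq:3body} the cones
\[
\bC_{a,\theta}=\{x\ne0\mid\abs{x^a}\le\theta\abs x\},\qquad a\in\vA_2,
\]
are disjoint for small $\theta>0$.

\begin{cond}\label{cond}
There is $\mu\in(\sqrt3-1,1)$ such that for $a\ne a_{\min}$ the potential is a sum $V_a=V^a_{\rm sr}+V^a_{\rm lr}$ of real functions on $\bX^a$ with the following properties.
\begin{enumerate}[(1)]
\item $V^a_{\rm sr}(1-\Delta_{x^a})^{-1}$ is compact and $\abs{x^a}^{1+\mu}V^a_{\rm sr}(1-\Delta_{x^a})^{-1}$ is bounded.
\item $V^a_{\rm lr}$ is smooth and $\partial^\gamma V^a_{\rm lr}=\vO(\inp{x^a}^{-\mu-\abs\gamma})$ for all $\gamma$.
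\end{enumerate}
\end{cond}

Put $V_{a_{\min}}=0$, $H=p^2+\sum_aV_a(x^a)$ and $R(z)=(H-z)^{-1}$. For $a\in\vA_2$ let $H^a=(p^a)^2+V_a$ on $L^2(\bX^a)$, and let $H^{a_{\min}}=0$ on $\C$. The eigenvalues of these operators form the threshold set $\vT(H)$, which contains $0$. We put $\vT_{\rm p}(H)=\vT(H)\cup\sigma_{\rm pp}(H)$ and $\vE=(\min\vT(H),\infty)\setminus\vT_{\rm p}(H)$.

Inner products are antilinear in the first entry, and $\inp T_u=\inp{u,Tu}$. We use the weighted spaces $L^2_t=\inp x^{-t}L^2$, $H^k_t=\inp x^{-t}H^k$ and $L^2_\infty=\bigcap_tL^2_t$. Let $F_\rho$ be the characteristic function of $\{\abs x<\rho\}$. The Besov space $\vB^*$ has the norm $\sup_{\rho\ge1}\rho^{-1/2}\norm{F_\rho w}$, and $\vB$ is its usual predual. On $\vB^*$ we use the seminorm and the pairing
\[
\norm w_\quo=\limsup_{\rho\to\infty}\rho^{-1/2}\norm{F_\rho w},\qquad (v,w)_\infty=\lim_{\rho\to\infty}\rho^{-1}\inp{F_\rho v,w},
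\]
the latter when the limit exists. The null space of the seminorm is $\vB_0^*$. Throughout we fix
\[
\beta\in(\tfrac12,\mu),\qquad s=\tfrac12+\mu-\beta,\qquad\text{so that}\quad\tfrac12<s<\tfrac12+\beta=1+\mu-s.
\]
We also fix a smooth non-decreasing function $\chi_+$ which is $0$ near $(-\infty,1]$ and $1$ on $[2,\infty)$.

An operator has \emph{order} $t$ if it is bounded $L^2_{t'}\to L^2_{t'-t}$ for all $t'$. Operators of order zero are bounded on $\vB^*$ and preserve $\vB_0^*$ \cite[Theorem 14.1.4]{Ho}. Let $a\in\vA_2$ and $T=f(H^a)$ with $f'\in C_{\rm c}^\infty(\R)$. By the Helffer--Sj\"ostrand formula $T$ has order zero, and for a smooth function $q$ on $\bX$
\begin{equation}\label{eq:comm}
\abs{\nabla q}+\abs{\nabla^2q}\le\inp x^t\quad\Longrightarrow\quad[T,q]\text{ has order }t,
\end{equation}
with bounds independent of $q$. For $t\le0$ the fibre of $[T,q]$ over $x_a$ then has norm $\vO(\inp{x_a}^t)$. The same holds if $T$ is the projection onto a vector in $L^2_\infty(\bX^a)$, since then $[T,q]=[T,q-q(x_a)]$.

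\subsection{Results from spectral theory}

We use the following facts from \cite[Subsection 1.1, Theorems 1.4 and 1.7, Corollaries 1.9 and 1.10]{AIIS}. They hold for any Hamiltonian as above.

\begin{enumerate}[(S1)]
\item For $a\in\vA_2$ the essential spectrum of $H^a$ is $[0,\infty)$. The nonzero eigenvalues have finite multiplicity and do not accumulate in $\R\setminus\{0\}$. Their eigenfunctions lie in $L^2_\infty$.
\item For $\lambda\notin\vT_{\rm p}(H)$ the operators $R(\lambda\pm\i\epsilon)$, $0<\epsilon\le1$, are uniformly bounded in $\vL(\vB,\vB^*)$. They have limits $R(\lambda\pm\i0)\in\vL(\vB,\vB^*)$, in the strong weak$^*$ sense and in the norm of $\vL(L^2_s,L^2_{-s})$. By local elliptic estimates the same bounds hold for $\partial^\gamma R$, $\abs\gamma\le2$.
\item There is a self-adjoint operator $B=\Re(\nabla\varrho\cdot p)$, where $\nabla\varrho$ is bounded and all its derivatives are $\vO(\inp x^{-1})$, with the following property. Fix a small $\gamma_0>0$. Call $w\in\vB^*$ \emph{outgoing} if $f(B)w\in\vB_0^*$ whenever $f'\in C_{\rm c}^\infty(\R)$ and $\supp f\subset(-\infty,\gamma_0)$. Then for $\lambda\notin\vT_{\rm p}(H)$ the range $R(\lambda+\i0)\vB$ consists of outgoing functions, and the only outgoing solution $w\in H^1_{\rm loc}$ of $(H-\lambda)w=0$ is $w=0$.
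\end{enumerate}
The function $\varrho$ depends only on the subspaces $\bX_a$ and on a scaling parameter, which must be large for the given $H$ and $\lambda$. So one choice of $B$ and $\gamma_0$ serves finitely many Hamiltonians. The operators $f(B)$ have order zero, so the outgoing functions form a closed subspace of $\vB^*$. In Appendix \ref{app:A} we also use Mourre's limiting absorption principle \cite{Mo,PSS}.

\subsection{Quasi-modes and stationary completeness}

For each $a\in\vA_1$ choose an orthonormal basis of eigenvectors $u^\alpha$, with eigenvalues $\lambda^\alpha$, for the pure point subspace of $H^a$. The triples $\alpha=(a,\lambda^\alpha,u^\alpha)$ are the channels. Fix $\lambda\in\vE$. We only consider channels with $\lambda^\alpha<\lambda$, and put
\[
k_\alpha=(\lambda-\lambda^\alpha)^{1/2}\ge k_0:=\dist(\lambda,\vT(H))^{1/2}>0.
\]

Let $I^{\rm lr}_a=\sum_{b\not\le a}V^b_{\rm lr}$. For $k>0$ let $K_a(x_a,k)$ be the approximate solution of the eikonal equation at energy $k^2$ used in \cite{Sk1,Sk3}. It is real and smooth for $x_a\ne0$. We need two of its defining properties. As $r\to\infty$, first $\partial_rK_a(r\omega,k)\to k$ uniformly in $\omega\in\bS_a$. Second, for some $\nu>1$,
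\begin{equation}\label{eq:phase}
\partial_rK_a(r\omega,k)=k-I^{\rm lr}_a(r\omega)/(2k)+\vO(r^{-\nu})
\end{equation}
locally uniformly in $\bS_a\setminus\bigcup_{b\not\le a}\bX_b$. For $a\in\vA_2$ this set is all of $\bS_a$.

The outgoing \emph{quasi-modes} are
\[
v_\alpha[g]=u^\alpha(x^a)\,\chi_+(\abs{x_a})\abs{x_a}^{(1-d_a)/2}\e^{\i K_a(x_a,k_\alpha)}g(\hat x_a),\qquad g\in L^2(\bS_a).
\]
For $a\in\vA_2$ the parts of $v_\alpha[g]$ and $p^av_\alpha[g]$ outside any cone $\bC_{a,\theta}$ lie in $\vB_0^*$. It follows that
\begin{equation}\label{eq:quasi}
(v_\alpha[g],v_{\alpha'}[g'])_\infty=\delta_{\alpha\alpha'}\inp{g,g'},\qquad(\prad-k_\alpha)v_\alpha[g]\in\vB_0^*.
\end{equation}
Let $\vV\subset\vB^*$ be the closure under $\norm\cdot_\quo$ of the span of the quasi-modes. It contains $\vB_0^*$, and it is invariant under multiplication by $1_{\bC_{a,\theta}}$ for small $\theta$. Distances to $\vV$ refer to $\norm\cdot_\quo$.

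The restricted channel wave operators of \cite{Sk1,Sk3} are given by
\begin{equation}\label{eq:Gamma}
\inp{g,\Gamma^+_\alpha(\lambda)\psi}=c_\alpha\,(v_\alpha[g],R(\lambda+\i0)\psi)_\infty,\qquad c_\alpha=\e^{\i\pi(d_a-3)/4}(k_\alpha/\pi)^{1/2}.
\end{equation}
For $\Gamma^-_\alpha(\lambda)$ one uses $R(\lambda-\i0)$, $\e^{-\i K_a}$, $g(-\hat x_a)$ and $\bar c_\alpha$ instead. For $\psi\in L^2_\infty$ the existence of these limits will also come out of our proof.

\begin{defn}
The energy $\lambda\in\vE$ is stationary complete if for all $\psi\in L^2_\infty$
\begin{equation}\label{eq:Pars}
\sum_{\lambda^\alpha<\lambda}\norm{\Gamma^\pm_\alpha(\lambda)\psi}^2=\inp{\psi,\delta(H-\lambda)\psi}:=\pi^{-1}\Im\inp{\psi,R(\lambda+\i0)\psi}.
\end{equation}
\end{defn}

\section{Stationary completeness for the $3$-body problem}

\begin{thm}\label{thm:main}
Under \eqref{eq:3body} and Condition \ref{cond} every $\lambda\in\vE$ is stationary complete.
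\end{thm}

Fix $\psi\in L^2_\infty$ and put $\phi=R(\lambda+\i0)\psi$. We shall show that
\begin{equation}\label{eq:goal}
\prad\phi\in\vV.
\end{equation}
In Subsection \ref{sub:end} the theorem is deduced from this by Green's formula.

\subsection{Yafaev's bound and reduction to one collision plane}

Call a real function $m\in C^\infty(\bX)$ \emph{admissible} if for $\abs x\ge1$ it is homogeneous of degree one and, for each $b\in\vA_2$, is a constant multiple of $\abs{x_b}$ in some cone $\bC_{b,\theta}$. Put $M=\nabla m\cdot p+p\cdot\nabla m$. For $u,w\in H^2$ we have
\begin{equation}\label{eq:HM}
\i\inp{Hw,Mu}-\i\inp{Mw,Hu}=4\inp{pw,(\nabla^2m)pu}+\vO\big(\norm w_{H^2_{-s}}\norm u_{H^2_{-s}}\big).
\end{equation}
Indeed, $\i[p^2,M]=4p\cdot(\nabla^2m)p-\Delta^2m$. To treat $V_b$, $b\in\vA_2$, subtract from $m$ a smooth function of $x_b$ alone which agrees with $m$ far out in $\bC_{b,\theta}$. The corresponding part of $M$ commutes with $V_b$. On the support of the remainder $\inp{x^b}\ge c\inp x$. There $\nabla V^b_{\rm lr}=\vO(\inp x^{-1-\mu})$, and $V^b_{\rm sr}$ maps $H^2_{-s}$ into $L^2_s$. For $b=a_{\max}$ no subtraction is needed.

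Let $\vN$ be the Hilbert space of those $u\in H^2_{-s}$ for which
\[
\norm u_\vN^2=\norm u^2_{H^2_{-s}}+\inp{pu,\abs{\nabla^2m}pu}<\infty.
\]
Here $\abs{\nabla^2m}$ is the absolute value of the Hessian matrix.

\begin{lemma}\label{lem:Y}
For admissible $m$ the operators $R(\lambda\pm\i0)$ are bounded from $\vB$ to $\vN$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1/4)$ so small that the cones $\{\abs{x_b}>(1-3\varepsilon)\abs x\}$, $b\in\vA_2$, are disjoint and $m$ is a multiple of $\abs{x_b}$ on them for $\abs x\ge1$. Take a probability density $j\in C_{\rm c}^\infty((1-2\varepsilon,1-\varepsilon))$ and put
\[
G(t_1,t_2)=\int\max\{\tau t_1,t_2\}j(\tau)\,\d\tau,\qquad m_0(x)=G\big(\abs x,\max_{b\in\vA_2}\abs{x_b}\big)\quad\text{for }\abs x\ge1.
\]
After a smooth extension to $\abs x<1$ the function $m_0$ is admissible. We claim that $\abs{\nabla^2m}\le C\nabla^2m_0$ for $\abs x\ge1$. Note that the Hessian of any smooth function homogeneous of degree one annihilates $x$, so its absolute value is at most $C\nabla^2\abs x$. This proves the claim outside the cones, where $m_0=c\abs x$. The function $G$ is convex, with $\partial_1G,\partial_2G\ge0$ and $\partial_1G+\partial_2G\ge1/2$. So in the cone around $\bX_b$
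\[
\nabla^2m_0\ge(\partial_1G)\nabla^2\abs x+(\partial_2G)\nabla^2\abs{x_b}\ge c\nabla^2\abs{x_b},
\]
and the claim follows there too.

Apply \eqref{eq:HM} to $m_0$ and $w=u=R(\lambda\pm\i\epsilon)\varphi$. The left-hand side is bounded by $2\abs{\inp{\varphi,M_0u}}+2\epsilon\abs{\inp{u,M_0u}}$. This is $\vO(\norm\varphi_\vB^2)$, by (S2), $\epsilon\norm u^2\le\abs{\inp{\varphi,u}}$ and $\norm u_{H^2}\le C(\norm u+\norm\varphi)$. Hence $\norm u_\vN\le C\norm\varphi_\vB$, and the bound passes to the weak limit $\epsilon\to0$.
\end{proof}

Now let $a\in\vA_1$, and suppose that for $\abs x\ge1$ the admissible function $m$ vanishes in a cone around each $\bX_b$, $b\in\vA_2\setminus\{a\}$. Choose a smooth function $\xi(\hat x)\in[0,1]$ which vanishes near these planes and equals one on $\supp m\cap\{\abs x\ge1\}$. Define
\begin{equation}\label{eq:model}
\tilde H=p^2+V_a+I,\qquad I=\chi_+(\abs x/\rho_0)\,\xi(\hat x)I^{\rm lr}_a+t\e^{-\abs x^2}.
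\end{equation}
For large $\rho_0$ and small $t$ we have
\begin{equation}\label{eq:I}
\partial^\gamma I=\vO(\inp x^{-\mu-\abs\gamma}),\qquad\abs I+\abs x\abs{\nabla I}\le k_0^2/4\le\abs\lambda/4.
\end{equation}
Thus $\tilde H$ obeys Condition \ref{cond}, and $\vT(\tilde H)\subseteq\vT(H)$. Eigenfunctions with eigenvalue $\lambda$ belonging to different values of $t$ are orthogonal in $L^2(\e^{-\abs x^2}\d x)$. So there are only countably many such values, and we fix $t$ with $\lambda\notin\vT_{\rm p}(\tilde H)$. Then (S2), (S3) and Lemma \ref{lem:Y} also apply to $\tilde R(z)=(\tilde H-z)^{-1}$.

\begin{lemma}\label{lem:red}
The function $M\phi$ lies in the closure of $\tilde R(\lambda+\i0)C_{\rm c}^\infty(\bX)$ in $\vB^*$.
\end{lemma}

\begin{proof}
The restriction of $H-\tilde H$ to $\supp m$ maps $H^2_{-s}$ into $L^2_s$. So \eqref{eq:HM} remains true with $\tilde Hw$ in place of $Hw$. For compactly supported $w\in H^2$ this gives
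\[
\ell(w):=\inp{(\tilde H-\lambda)w,M\phi}=\inp{Mw,\psi}-4\i\inp{pw,(\nabla^2m)p\phi}+\vO(\norm w_{H^2_{-s}}).
\]
Since $\phi\in\vN$, the functional $\ell$ extends to a bounded antilinear functional on $\vN$. The functionals $\inp{\cdot,\tilde\psi}$, $\tilde\psi\in C_{\rm c}^\infty$, separate the points of $\vN$, so they are dense in its antidual. Choose $\tilde\psi_n$ converging to $\ell$ there. By duality and Lemma \ref{lem:Y} for $\tilde R(\lambda-\i0)$, the functions $\tilde R(\lambda+\i0)\tilde\psi_n$ converge in $\vB^*$. Their limit $\phi_1$ is outgoing and satisfies $\inp{(\tilde H-\lambda)w,\phi_1}=\ell(w)$.

Thus $u=M\phi-\phi_1$ is a weak solution of $(\tilde H-\lambda)u=0$, and so $u=(\lambda-\i)\tilde R(\i)u\in H^2_{-1}$. By (S3) we get $u=0$ once we know that $M\phi$ is outgoing.

To see this, put $T_n=M(1+p^2/n^2)^{-1}$. Since $p^2\phi\in\vB^*$, we have $T_n\phi\to M\phi$ in $\vB^*$. The operator $T_n$ has order zero and $[B,T_n]$ has order $-1$. The group $\e^{\i tB}$ comes from a flow of bounded speed, so it grows polynomially on each weighted $L^2$ space. Writing $f'(\tau)=\int\widehat{f'}(t)\e^{\i t\tau}\d t$, we see that
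\[
[f(B),T_n]=\int\widehat{f'}(t)\,\frac1t\int_0^t\e^{\i(t-t')B}[B,T_n]\e^{\i t'B}\,\d t'\,\d t
\]
has order $-1$. Hence $T_n\phi$ is outgoing, and so is its limit $M\phi$.
\end{proof}

\subsection{The radius as time; the free channel term}

The next lemma is proved in Appendix \ref{app:A}. Let $\vK=L^2(\mathbf Y)$ for a Euclidean space $\mathbf Y$, with $\vK=\C$ if $\mathbf Y=\{0\}$. Weights in the lemma refer to the variable in $\R^n$ only.

\begin{lemma}\label{lem:radial}
Let $n\ge1$ and $k>0$. Let $A\in C^2(\R^n;\vL(\vK))$ take self-adjoint values and satisfy
\[
\norm A\le k^2/2,\qquad\norm{x\cdot\nabla A}\le k^2/2,\qquad\norm{\partial^\gamma A}=\vO(\inp x^{-\mu-\abs\gamma})\quad\text{for }\abs\gamma=1,2.
\]
Let $U(r)$, $r\ge1$, be the unitary evolution on $L^2(\mathbb S^{n-1};\vK)$ given by
\[
U'(r)=\i\big(k^2-A(r\,\cdot)\big)^{1/2}U(r),\qquad U(1)=1.
\]
Suppose that $\psi_\epsilon$ is bounded in $L^2_{1/2+\beta}(\R^n;\vK)$ and that $w_\epsilon=(p^2+A-k^2-\i\epsilon)^{-1}\psi_\epsilon$ converges as a distribution to $w$ for $\epsilon\to0_+$. Then $w\in L^2_{-s}(\R^n;\vK)$, and for some $g\in L^2(\mathbb S^{n-1};\vK)$
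\begin{equation}\label{eq:sim}
\lim_{\rho\to\infty}\frac1\rho\int_1^\rho\norm[\big]{r^{(n-1)/2}w(r\,\cdot)-U(r)g}^2\,\d r=0.
\end{equation}
\end{lemma}

We abbreviate \eqref{eq:sim} as $w\sim Ug$.

Suppose that $\vK=\C$, $\R^n=\bX_a$, $k\ge k_0$, and that $A$ is the restriction to $\bX_a$ of the potential $I$ in \eqref{eq:model}. Then $U(r)$ is multiplication by $\exp\big(\i\int_1^r(k^2-I(r'\omega))^{1/2}\d r'\big)$. By \eqref{eq:phase} and $2\mu>1$, the product $\e^{-\i K_a(r\omega,k)}U(r)$ converges as $r\to\infty$ wherever $\xi(\omega)=1$. Dominated convergence gives $g_1\in L^2(\bS_a)$ such that
\begin{equation}\label{eq:scalar}
w-\abs{x_a}^{(1-d_a)/2}\e^{\i K_a(x_a,k)}g_1(\hat x_a)\in\vB_0^*(\bX_a)\quad\text{on the cone }\{\xi=1\}.
\end{equation}

This settles the region away from the collision planes. For small $\theta$ let $\Omega_\theta$ be the complement of the cones $\bC_{b,\theta}$, $b\in\vA_2$. Take $a=a_{\min}$ and $m=\zeta(\hat x)\abs x$ for $\abs x\ge1$, where $\zeta=1$ on $\Omega_\theta$ and $\zeta=0$ near the planes. Let $\tilde\psi\in C_{\rm c}^\infty$. If $\lambda>0$, then $1_{\Omega_\theta}\tilde R(\lambda+\i0)\tilde\psi\in\vV$ by \eqref{eq:scalar}. If $\lambda<0$ the same is true, because $\lambda\notin\sigma(\tilde H)$. On $\Omega_\theta$ we have $M=2\prad+\vO(\abs x^{-1})$. Hence Lemma \ref{lem:red} gives
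\begin{equation}\label{eq:free}
1_{\Omega_\theta}\prad\phi\in\vV\quad\text{for all small }\theta>0.
\end{equation}

\subsection{A two-body lemma at zero energy}

In this subsection and the next we fix $a\in\vA_2$ and write $h=H^a$, $y=x^a$. The following lemma is the only place where $\mu>\sqrt3-1$ is used.

\begin{lemma}\label{lem:zero}
Let $u(t)\in L^2(\bS_a\times\bX^a)$ be defined and bounded for large $t$, and let it be $C^1$ with values in the domain of $h$. Suppose that
\[
\i u'=(h+W)u+e,\qquad\norm{hu(t)}\le Ct^{-\mu},\qquad\int^\infty\norm{e(t)}\,\d t<\infty,
\]
where $W(t)$ is a bounded real multiplication operator with $\abs W\le Ct^{-1-\mu}\abs y$. Then $u(t)$ converges in norm to an element of $\ker h$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $L\ge1$ put $\chi_L=1-\chi_+(\abs y/L)$. Let $\zeta_L$ be a rescaled cut-off which is supported in $\{L/2\le\abs y\le3L\}$ and equals one on $\supp\nabla\chi_L$. Integration by parts and Condition \ref{cond} give
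\[
\norm{\zeta_Lp^aw}^2\le\norm w\big(\norm{hw}+\norm{\zeta_LV_aw}+CL^{-2}\norm w\big)\le C\norm w\big(\norm{hw}+L^{-\mu}\norm w\big).
\]
Therefore, if $\norm w\le C$ and $\norm{hw}\le Ct^{-\mu}$, then
\begin{equation}\label{eq:slow}
\norm{[h,\chi_L]w}\le C'L^{-1}\big(t^{-\mu/2}+L^{-\mu/2}\big).
\end{equation}
Since $\mu>\sqrt3-1$, we can fix $\delta$ with $2/(2+\mu)<\delta<\mu$. Put $\chi(t)=\chi_{t^\delta}$, so that $\chi'(t)\ge0$. For $L=t^\delta$ the right-hand side of \eqref{eq:slow} is $\vO(t^{-\delta(1+\mu/2)})$, which is integrable. So is $\norm{\chi(t)W(t)}=\vO(t^{\delta-1-\mu})$. Note also that $N=\lim\norm{u(t)}^2$ exists.

\smallskip\noindent{\bf I} (localization). Fix $L=\tau^\delta$ and integrate the derivative of $\inp{1-\chi_L}_u$ over $[t,\tau]$. By \eqref{eq:slow},
\[
\inp{1-\chi(\tau)}_{u(\tau)}\le\inp{1-\chi(\tau)}_{u(t)}+C\tau^{1-\delta(1+\mu/2)}+C\int_t^\infty\norm e.
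\]
Letting $\tau\to\infty$ and then $t\to\infty$, we obtain
\begin{equation}\label{eq:loc}
(1-\chi(\tau))u(\tau)\to0.
\end{equation}

\smallskip\noindent{\bf II} (comparison). For $t\le\tau$ put $u_\tau(t)=\e^{\i(\tau-t)h}u(\tau)$. Then $\norm{hu_\tau(t)}\le C\tau^{-\mu}\le Ct^{-\mu}$, so \eqref{eq:slow} applies to $u_\tau(t)$ as well. Differentiating $\inp\chi_u$ and $\inp\chi_{u_\tau}$ shows that
\[
\int^\infty\inp{\chi'}_u\,\d t<\infty,\qquad\sup_\tau\int^\tau\inp{\chi'}_{u_\tau}\,\d t<\infty.
\]
Moreover
\[
\frac{\d}{\d t}\inp{u_\tau,\chi u}=\inp{u_\tau,\chi'u}+\i\inp{u_\tau,[h,\chi]u}-\i\inp{u_\tau,\chi(Wu+e)}.
\]
Using the Cauchy--Schwarz inequality for the first term, we conclude that
\begin{equation}\label{eq:cauchy}
\sup_{\tau\ge t}\abs[\big]{\inp{\chi(\tau)}_{u(\tau)}-\inp{u_\tau(t),\chi(t)u(t)}}\to0\quad\text{as }t\to\infty.
\end{equation}

Choose $\tau_j\to\infty$ such that $\e^{\i\tau_jh}u(\tau_j)$ has a weak limit $u_\infty$. Then $\norm{u_\infty}^2\le N$, and $hu_\infty=0$ because $\norm{hu(\tau_j)}\to0$. Hence $u_{\tau_j}(t)\to u_\infty$ weakly for every $t$. Now \eqref{eq:loc} and \eqref{eq:cauchy} give $\inp{u_\infty,u(t)}\to N$. Thus $\norm{u(t)-u_\infty}^2\to\norm{u_\infty}^2-N\le0$.
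\end{proof}

\subsection{Collision plane terms}\label{sub:plane}

Take $m=\zeta(\hat x)\abs{x_a}$ for $\abs x\ge1$, where $\zeta=1$ near $\bX_a$ and $\zeta$ is supported in a narrow cone around $\bX_a$. Then $\tilde H=p_a^2+h+I$, and $\xi=1$ on $\bS_a$. Let
\[
\vV_a=\Big\{w\in\vB^*\Bigm|\lim_{\theta\to0}\dist(1_{\bC_{a,\theta}}w,\vV)=0\Big\}.
\]
This is a subspace containing $\vV$, and it is closed under $\norm\cdot_\quo$.

\begin{proposition}\label{prop:plane}
For $\tilde\psi\in C_{\rm c}^\infty(\bX)$ the function $\tilde\phi=\tilde R(\lambda+\i0)\tilde\psi$ belongs to $\vV_a$.
\end{proposition}

\begin{proof}
Put $\tilde\phi_\epsilon=\tilde R(\lambda+\i\epsilon)\tilde\psi$. Choose a real $f\in C_{\rm c}^\infty((-1,1))$ with $f=1$ on $[-1/2,1/2]$. For small $\eta>0$ let $f_\eta=f(\cdot/\eta)$ if $\lambda>0$, and let $f_\eta=0$ if $\lambda<0$. Let $P$ be the projection onto the eigenfunctions of $h$ with eigenvalues in $(-\infty,\lambda)\cap\supp(1-f_\eta)$. By (S1) it has finite rank and its range lies in $L^2_\infty$. We decompose
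\begin{equation}\label{eq:dec}
\tilde\phi=(1-f_\eta(h))P\tilde\phi+T\tilde\phi+f_\eta(h)\tilde\phi,\qquad T=(1-f_\eta(h))(1-P).
\end{equation}
We show that the first two terms lie in $\vV_a$ for each $\eta$, and that the distance from the third to $\vV$ tends to zero with $\eta$. This will prove the proposition.

\smallskip\noindent{\bf I} (bound states of nonzero energy). Let $u^\alpha\in\operatorname{ran}P$ and put $w_\epsilon=\inp{u^\alpha,\tilde\phi_\epsilon}_{L^2(\bX^a)}$. Then
\[
\big(p_a^2+I(x_a)-k_\alpha^2-\i\epsilon\big)w_\epsilon=\inp[\big]{u^\alpha,\tilde\psi-(I(x)-I(x_a))\tilde\phi_\epsilon}_{L^2(\bX^a)}.
\]
By \eqref{eq:I},
\begin{equation}\label{eq:W}
\abs{I(x)-I(x_a)}\le C\inp{x_a}^{-1-\mu}\abs y.
\end{equation}
Since $u^\alpha\in L^2_\infty$ and $\tilde\phi_\epsilon$ is bounded in $L^2_{-s}$, the right-hand side of the equation is bounded in $L^2_{1/2+\beta}(\bX_a)$. So \eqref{eq:scalar} applies, and the first term of \eqref{eq:dec} lies in $\vV$.

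\smallskip\noindent{\bf II} (continuous spectrum and closed channels). This part does not concentrate on the plane:
\begin{equation}\label{eq:minvel}
\norm{1_{\bC_{a,\theta}}T\tilde\phi}_\quo^2\le C_\eta\theta.
\end{equation}
The proof is a virial argument, given in Appendix \ref{app:B}. Hence $T\tilde\phi\in\vV_a$.

\smallskip\noindent{\bf III} (extracting the threshold component). We may assume that $\lambda=k^2>0$. Choose a smooth non-decreasing function $G$ with $G'\in C_{\rm c}^\infty$, $\abs G\le\lambda/4$ and $G(\tau)=\tau$ for $\abs\tau\le\lambda/8$. Put
\[
h_*=G(h),\qquad f_*=f_{\lambda/8}(h),\qquad A(x_a)=h_*+I(x_a+\cdot)\quad\text{on }\vK=L^2(\bX^a).
\]
Since $hf_*=h_*f_*$,
\[
(p_a^2+A-k^2-\i\epsilon)f_*\tilde\phi_\epsilon=f_*\tilde\psi+[I,f_*]\tilde\phi_\epsilon.
\]
By \eqref{eq:comm} the right-hand side is bounded in $L^2_{1/2+\beta}(\bX)\subset L^2_{1/2+\beta}(\bX_a;\vK)$. By \eqref{eq:I} Lemma \ref{lem:radial} applies, and it gives $f_*\tilde\phi\sim Ug$ for some $g\in L^2(\bS_a\times\bX^a)$.

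We now regard $A$ and $I$ as functions of $r=\abs{x_a}$ whose values are operators on $L^2(\bS_a\times\bX^a)$. The generator of $U$ commutes with $A$, so $(U^*AU)'=U^*A'U=\vO(r^{-1-\mu})$. Hence there is a bounded self-adjoint operator $A_+$ with
\begin{equation}\label{eq:Aplus}
\norm{U^*AU-A_+}+\norm{U^*h_*U-A_+}\le Cr^{-\mu}.
\end{equation}
For $\eta\le\lambda/16$ we have $f_\eta(h)=f_\eta(h)f_*=f_\eta(h_*)$, and therefore
\[
f_\eta(h)\tilde\phi\sim Uf_\eta(A_+)g.
\]
As $\eta\to0$, the vector $f_\eta(A_+)g$ converges in norm to some $g_0\in\ker A_+$. Put $v(r)=U(r)g_0$ and $K=K_a(r\omega,k)$. It remains to show that
\begin{equation}\label{eq:thr}
\e^{-\i K}v(r)\text{ converges in norm to an element of }L^2(\bS_a)\otimes\ker h.
\end{equation}
Indeed, expanding the limit in the basis $u^\alpha$ of $\ker h$ then gives
\[
\dist(f_\eta(h)\tilde\phi,\vV)\le\norm{f_\eta(A_+)g-g_0}\to0.
\]

\smallskip\noindent{\bf IV} (proof of \eqref{eq:thr}). By \eqref{eq:Aplus}, $\norm{Av}+\norm{h_*v}\le Cr^{-\mu}$. By \eqref{eq:comm}, $[A,A']=[h_*,I']=\vO(r^{-2-\mu})$. Thus
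\[
(U^*A^2v)'=U^*\big(2A'A+[A,A']\big)v=\vO(r^{-1-2\mu}).
\]
Since $U^*A^2v\to A_+^2g_0=0$, we get $\norm{A^2v}\le Cr^{-2\mu}$. Taylor expansion of the square root now gives
\[
v'=\i\big(k-A/(2k)\big)v+\vO(r^{-2\mu}).
\]
Put $u=\e^{-\i K}f_*v$. Using \eqref{eq:phase} and $f_*A=(h+I)f_*+\vO(r^{-1-\mu})$, we find
\[
2k\i u'=(h+W)u+e,\qquad W=I(r\omega+y)-I(r\omega),
\]
with $\norm e$ integrable. Moreover $\norm{hu}\le C\norm{h_*v}\le Cr^{-\mu}$, and $W$ obeys \eqref{eq:W}. So Lemma \ref{lem:zero} applies with $t=r/(2k)$. Finally $\norm{v-f_*v}\le C\norm{h_*v}\to0$, and \eqref{eq:thr} follows.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{sub:end}

Let $a\in\vA_2$ and take $m$ as in Subsection \ref{sub:plane}. Lemma \ref{lem:red} and Proposition \ref{prop:plane} give $M\phi\in\vV_a$. For small $\theta$ we have on $\bC_{a,\theta}$
\[
M=2\hat x_a\cdot p+\vO(\abs x^{-1}),\qquad\abs{\hat x_a-\hat x}\le C\theta.
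\]
Since $p\phi\in\vB^*$, it follows that $\prad\phi\in\vV_a$. We sum over $a$, add \eqref{eq:free} and let $\theta\to0$. This proves \eqref{eq:goal}.

Choose finite sums $\sum_\alpha v_\alpha[g_{\alpha,n}]$ converging to $\prad\phi$ in $\norm\cdot_\quo$. By \eqref{eq:quasi} the families $(g_{\alpha,n})_\alpha$ converge in $\bigoplus_\alpha L^2(\bS_a)$ to a limit $(g_\alpha)_\alpha$, and
\[
(v_\alpha[g],\prad\phi)_\infty=\inp{g,g_\alpha}.
\]
Next we claim that $(v_\alpha[g],(\prad-k_\alpha)\phi)_\infty=0$. If $F_\rho$ is replaced by $\vartheta(\abs x/\rho)$ with a real $\vartheta\in C_{\rm c}^\infty((0,1))$, this follows from integration by parts and \eqref{eq:quasi}. The replacement changes the expression by at most $C\norm{1-\vartheta}_{L^2(0,1)}+o(1)$, which can be made arbitrarily small. Therefore
\[
(v_\alpha[g],\phi)_\infty=k_\alpha^{-1}\inp{g,g_\alpha},\qquad\text{that is,}\qquad\Gamma_\alpha^+(\lambda)\psi=c_\alpha k_\alpha^{-1}g_\alpha.
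\]
Using the approximating sums once more, together with $k_\alpha\ge k_0$, we obtain
\[
(\prad\phi,\phi)_\infty=\sum_\alpha k_\alpha^{-1}\norm{g_\alpha}^2=\pi\sum_\alpha\norm{\Gamma^+_\alpha(\lambda)\psi}^2.
\]
On the other hand, Green's formula with $\Theta=\max\{1-\abs x/\rho,0\}$ reads
\[
\Im\inp{\psi,\Theta\phi}=\Im\inp{\nabla\phi,\phi\nabla\Theta}=\rho^{-1}\Re\inp{F_\rho\prad\phi,\phi}.
\]
Letting $\rho\to\infty$ proves \eqref{eq:Pars} for the plus sign. The minus sign follows by complex conjugation, using $\bar\psi$ and the bases $\overline{u^\alpha}$. \qed

\appendix

\section{Green function asymptotics}\label{app:A}

We prove Lemma \ref{lem:radial}. The commutator of $p^2+A$ with the generator of dilations is
\[
\i[p^2+A,\Re(x\cdot p)]=2p^2-x\cdot\nabla A\ge2(p^2+A)-\tfrac32k^2,
\]
and the second commutator is $p^2$-bounded. So a strict Mourre estimate holds near $k^2$. By \cite{Mo,PSS} the resolvent of $p^2+A$ at $k^2+\i\epsilon$ is uniformly bounded $L^2_s\to L^2_{-s}$. Hence $w_\epsilon$ is bounded in $H^2_{-s}$ and converges weakly there to $w$.

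\smallskip\noindent{\bf I} (radiation bound). Let $D$ be the gradient on $\mathbb S^{n-1}$, with $D=0$ if $n=1$. Put
\[
u=\chi_+(r)r^{(n-1)/2}w_\epsilon(r\,\cdot),\qquad\kappa=\big(k^2+\i\epsilon-A(r\,\cdot)\big)^{1/2},\qquad q=u'-\i\kappa u.
\]
Then $\Im\kappa\ge0$. By Cauchy's integral formula $\kappa'=\vO(r^{-1-\mu})$ and $[D,\kappa]=\vO(r^{-\mu})$, uniformly in small $\epsilon\ge0$. The same bounds hold for $\kappa^{\pm1/2}$. The equation for $w_\epsilon$ becomes $u''=(r^{-2}D^*D-\kappa^2)u-f$, where
\[
\int\big(r^{2\beta+1}\norm f^2+r^{-2s}\norm u^2\big)\,\d r\le C
\]
uniformly in $\epsilon$. The terms from $\chi_+$ and from the factor $r^{(n-1)/2}$ are included in $f$. Thus
\begin{equation}\label{eq:q}
q'=-\i\kappa q+r^{-2}D^*Du-f-\i\kappa'u.
\end{equation}
Since $\Im\kappa\ge0$, we have
\[
\Re\inp{q,-\i\kappa q}\ge0,\qquad2\Re\inp{Dq,Du}\ge(\norm{Du}^2)'-Cr^{-\mu}\norm u\norm{Du}.
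\]
So $E=\norm q^2-r^{-2}\norm{Du}^2$ satisfies
\begin{align*}
(r^{2\beta}E)'\ge{}&2\beta r^{2\beta-1}\norm q^2+(2-2\beta)r^{2\beta-3}\norm{Du}^2\\
&-Cr^{2\beta}\big(\norm q+r^{-1}\norm{Du}\big)\big(\norm f+r^{-1-\mu}\norm u\big).
\end{align*}
Now $E(1)=0$. Also $\liminf_{r\to\infty}r^{2\beta}E\le0$, because $w_\epsilon\in H^2_{1/2+\beta}$ for $\epsilon>0$. We integrate and apply the Cauchy--Schwarz inequality. Since $2\beta-1-2\mu=-2s$, the result is
\begin{equation}\label{eq:rad}
\int_1^\infty r^{2\beta-1}\big(\norm q^2+r^{-2}\norm{Du}^2\big)\,\d r\le C,
\end{equation}
uniformly in $\epsilon$. By weak convergence the equations and the integral bounds hold for $\epsilon=0$ too. From now on $\epsilon=0$, so that $\kappa$ is self-adjoint.

\smallskip\noindent{\bf II} (strong convergence). The flux $J=\Im\inp{u,u'}$ has the integrable derivative $-\Im\inp{u,f}$, so it has a limit $J_\infty$. Put $v=\kappa^{1/2}u-\frac\i2\kappa^{-1/2}q$. A direct computation using \eqref{eq:q} gives
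\begin{equation}\label{eq:v}
\norm v^2=J+\tfrac14\norm{\kappa^{-1/2}q}^2,\qquad v'=\i\kappa v-\tfrac\i2r^{-2}\kappa^{-1/2}D^*Du+e.
\end{equation}
Here $\norm e\le C\norm f+Cr^{-1-\mu}(\norm u+\norm q)$ is integrable.

By \eqref{eq:rad} there are radii $r_j\to\infty$ at which $\norm q^2+r^{-2}\norm{Du}^2\le r^{-2\beta}$. Put $g_j=(U^*\kappa^{1/2}u)(r_j)$. Then $v(r_j)-U(r_j)g_j\to0$ and $\norm{g_j}^2\to J_\infty$. Integrating the bound on $[D,\kappa]$ from $r_j$ gives
\[
\norm{DU(r)g_j}\le Cr^{1-\beta}\quad\text{for }r\ge r_j,
\]
uniformly in $j$. Hence, by \eqref{eq:v},
\[
\abs[\big]{\inp{Ug_j,v}'}\le Cr^{-1-\beta}\norm{Du}+C\norm e\quad\text{for }r\ge r_j.
\]
The right-hand side is integrable, by \eqref{eq:rad} and $\beta>1/2$. So $\inp{Ug_j,v}\to J_\infty$ as $j\to\infty$, uniformly in $r\ge r_j$. Expanding the square, we obtain
\[
\norm{v(r)-U(r)g_j}^2\le\varepsilon_j+C\norm{q(r)}^2\quad\text{for }r\ge r_j,\qquad\varepsilon_j\to0.
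\]
Taking $r=r_l$ shows that $(g_j)$ is a Cauchy sequence. Its limit $g_\infty$ satisfies
\[
\norm{\kappa^{1/2}u-Ug_\infty}\le o(1)+C\norm q\quad\text{as }r\to\infty.
\]
The operator $U^*\kappa^{-1/2}U$ has an integrable derivative, so it converges in norm. Since $\int\norm q^2\,\d r<\infty$, \eqref{eq:sim} holds with $g=\lim U^*\kappa^{-1/2}Ug_\infty$. \qed

\section{Non-threshold analysis}\label{app:B}

We prove \eqref{eq:minvel}, with $\eta$ fixed. It plays the role of the minimal velocity bounds in \cite{Is,Sk3}. Choose $\vartheta\in C_{\rm c}^\infty((0,\infty))$ with $\vartheta=1$ on $[1,2]$, and put
\[
w=w_\rho=\rho^{-1/2}\,T\big(\vartheta(\abs x/\rho)\tilde\phi\big).
\]
All limits below are for $\rho\to\infty$. By \eqref{eq:comm}, $w-\rho^{-1/2}\vartheta(\abs x/\rho)T\tilde\phi\to0$ in $L^2$. By summation over dyadic shells it therefore suffices to show that
\begin{equation}\label{eq:B0}
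\limsup\,\norm{1_{\{\abs y\le2L\}}w}^2\le C\theta,\qquad L=\theta\rho.
\end{equation}
From (S2) and \eqref{eq:comm} we get
\begin{equation}\label{eq:B1}
\norm w_{H^2}=\vO(1),\qquad\norm{(\tilde H-\lambda)w}=\vO(\rho^{-1}),\qquad\norm{\inp x^{-t}w}=\vO(\rho^{-t})\quad(t\ge0).
\end{equation}
In particular $(p_a^2+h-\lambda)w\to0$.

\smallskip\noindent{\bf I} (local decay). Choose $c>0$ such that $[\lambda,\lambda+c]$ contains no threshold. Since $p_a^2\ge0$, we have $1_{(\lambda+c,\infty)}(h)w\to0$. If $\lambda<0$, the definition of $T$ then gives $w\to0$, and we are done. If $\lambda>0$, it gives $w-\Pi w\to0$, where $\Pi$ is the projection onto the continuous spectral subspace of $h$ for $[\eta/2,\lambda+c]$.

Let $S$ be a compact operator on $L^2(\bX^a)$. Approximation by operators of finite rank shows that
\[
\sup_{E\in\R}\norm{S\Pi1_{[E-\sigma,E+\sigma]}(h)}\to0\quad\text{as }\sigma\to0.
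\]
We diagonalize $p_a^2$ and use $(p_a^2+h-\lambda)w\to0$. This gives $Sw\to0$. Since $hw$ is bounded, the same holds for every $h$-compact $S$. In particular
\begin{equation}\label{eq:B2}
\inp y^{-\mu}w\to0,\qquad\inp yV^a_{\rm sr}w\to0,\qquad V_aw\to0.
\end{equation}

\smallskip\noindent{\bf II} (virial estimate). Put $\zeta(y)=y/\sqrt{L^2+y^2}$ and $Z=\zeta\cdot p^a+p^a\cdot\zeta$. By \eqref{eq:B1} the form $\inp{\i[\tilde H,Z]}_w$ is $\vO(\rho^{-1})$, with a constant independent of $\theta$ for $L\ge1$. It equals
\[
4\inp{p^aw,(\nabla\zeta)p^aw}+\vO(L^{-3})-2\inp[\big]{\zeta\cdot\nabla_y(V^a_{\rm lr}+I)}_w-2\Im\inp{V^a_{\rm sr}w,Zw}.
\]
We have $L\abs\zeta\le\abs y$, $\abs\zeta\le1$ and $L\abs{\nabla\zeta}\le C$. So by \eqref{eq:B1} and \eqref{eq:B2} the last three terms are $o(L^{-1})$. The matrix $L\nabla\zeta$ is non-negative, and it is bounded below by a positive constant for $\abs y\le4L$. Multiplying by $L$, we obtain
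\begin{equation}\label{eq:B3}
\limsup\,\norm{1_{\{\abs y\le4L\}}p^aw}^2\le C\theta.
\end{equation}

Finally choose $f_1\in C_{\rm c}^\infty((0,\infty))$ with $\tau f_1(\tau)=1$ on $[\eta/2,\lambda+c]$. By Step I,
\[
w=f_1(h)hw+o(1)=f_1(h)(p^a)^2w+o(1).
\]
With $\chi=1-\chi_+(\abs y/2L)$, commutation gives
\[
\chi w=f_1(h)\,p^a\cdot\chi p^aw+o(1).
\]
The operator $f_1(h)p^a$ is bounded, so \eqref{eq:B3} implies \eqref{eq:B0}. \qed

\end{document}
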